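# Parabolic elements of Hecke monoids are the normal elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short uniform proof of the theorem of Berenstein, Greenstein and Li that light homomorphisms of Hecke monoids preserve parabolic elements. It rests on one observation: the parabolic elements of a finite Hecke monoid are exactly those whose principal left and right ideals coincide. The theorem of Berenstein–Kazhdan and He on products of parabolic elements, on which earlier proofs depend, becomes a corollary. The same idea also gives a case-free proof of the analogous theorem for Artin monoids.

## 1. Introduction and main results

The purpose of this note is to derive the main theorem of [BGL1] from the basic properties of the length function of a Coxeter group.

Fix a Coxeter matrix $M$ with finite index set $I$. Write $W(M)=\langle s_i: i\in I\rangle$ for its Coxeter group and $(W(M),\star)$ for its Hecke monoid (§2.3). Let $\mathscr F(M)$ be the set of all $K\subset I$ for which $W_K(M)=\langle s_k:k\in K\rangle$ is finite, and let $w_\circ^K$ be the longest element of that subgroup. The *parabolic elements* are the group products
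$$w_{J;K}=w_\circ^Jw_\circ^K,\qquad J\subset K\in\mathscr F(M).$$

A homomorphism $\phi:(W(M'),\star)\to(W(M),\star)$ is *light* if it sends each generator $s'_i$ to a generator or to $1$. For a set $K'$ of indices of $M'$, we write $[\phi](K')$ for the set of all $k\in I$ such that $s_k=\phi(s'_i)$ for some $i\in K'$. The basic example is the *parabolic projection* $p_J$, which fixes $s_j$ for $j\in J$ and sends the other generators to $1$.

The result we reprove is [BGL1, Theorem 1.1], in the following precise form.

**Theorem 1.1** (Theorem 3.2). *Let $\phi:(W(M'),\star)\to (W(M),\star)$ be light, let $J'\subset K'\in\mathscr F(M')$, and put $K=[\phi](K')$. Then $K\in\mathscr F(M)$ and $\phi(w_{J';K'})=w_{J;K}$ for some $J\subset K$.*

The proof in [BGL1] factors $\phi$ into homomorphisms of several elementary kinds and treats these using the classification of finite Coxeter groups, with computer calculations in type $E$. It also uses the fact that the $w_{J;K}$ with $K$ fixed form a commutative submonoid. That fact was proved geometrically for Weyl groups by Berenstein and Kazhdan [BK, Proposition 2.30], and type by type for all finite Coxeter groups by He [He, Theorem 1]. A more recent proof of the theorem appears in [BGL2, §§4.2–4.3]. According to the introduction of that paper, it too depends heavily on the structure of this submonoid.

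The obstacle is that $w_{J;K}$ is defined through the group product, which $\phi$ need not respect. We remove it by describing parabolic elements in terms of $\star$ alone.

**Theorem 1.2** (Theorem 3.1). *Let $W=W(M)$ be finite and let $x\in W$. Then $x=w_{J;I}$ for some $J\subset I$ if and only if $x\star W=W\star x$.*

This condition is preserved by every surjective homomorphism of monoids, and a light homomorphism maps $W_{K'}(M')$ onto $W_K(M)$. So Theorem 1.1 follows at once. No factorization of $\phi$, classification, Bruhat order or computation is involved. The results of [BK, He] are not used either. We recover them, together with the formula for parabolic projections proved in [BGL1, §4.6].

**Corollary 1.3** (Corollaries 3.4 and 3.5). *Let $W(M)$ be finite. The $w_{J;I}$, $J\subset I$, form a commutative submonoid of $(W(M),\star)$. If $w_{J;I}\star w_{K;I}=w_{L;I}$, then $L\subset J\cap K$ and $p_J(w_{K;I})=w_{L;J}$.*

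The two ingredients of Theorem 1.2 are classical. One is that multiplication by the longest element reverses the weak orders (see [BB, §3.1]). The other is that the $w_\circ^J$ are the only elements having the same prefixes and suffixes. Such elements are called *balanced* in Garside theory (see e.g. [Go]). Both facts are reproved below. Our contribution is to combine them inside the Hecke monoid; we know of no earlier statement of Theorem 1.2.

The same idea applies to the companion result [BGL1, Theorem 1.6]. The terminology is recalled in Section 4.

**Theorem 1.4** (Theorem 4.1). *If a homomorphism of Artin monoids sends each generator to a power of a generator, then it is parabolic.*

In [BGL1] this is deduced from a classification of such homomorphisms, which uses the Crisp–Paris solution of the Tits conjecture [CP]. We need only the divisibility theory of Brieskorn and Saito [BS].

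Section 2 collects the standard facts we use. Theorems 1.1 and 1.2 are proved in §§3.1–3.2, and Corollary 1.3 in §3.3. Artin monoids appear only in §2.4 and Section 4, which are not needed for the main theorem.

## 2. Preliminaries

### 2.1. Monoids

An element $x$ of a monoid $\mathsf M$ is *normal* if $x\mathsf M=\mathsf Mx$.

**Lemma 2.1.**

(a) *A surjective homomorphism of monoids sends normal elements to normal elements.*

(b) *The normal elements of a monoid form a submonoid.*

*Proof.* For (a), apply the homomorphism to the equality $x\mathsf M=\mathsf Mx$. For (b), the identity is normal, and if $x,y$ are normal then $xy\mathsf M=x\mathsf My=\mathsf Mxy$. ∎

### 2.2. Coxeter groups and parabolic subgroups

Abbreviate $W=W(M)$ and $W_J=W_J(M)$, and let $\ell$ be the length function. We use three textbook facts [BB, §§2.3–2.4].

- **(C1)** $W_J$ is a Coxeter group with simple reflections $s_j$, $j\in J$. Every reduced word in $W$ for an element of $W_J$ involves only these generators.
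- **(C2)** If $J\in\mathscr F(M)$, then $w_\circ^J$ is an involution and $\ell(ww_\circ^J)=\ell(w_\circ^Jw)=\ell(w_\circ^J)-\ell(w)$ for all $w\in W_J$.
- **(C3)** If $J\in\mathscr F(M)$ and $u\in W_J$ satisfies $\ell(s_ju)<\ell(u)$ for all $j\in J$, then $u=w_\circ^J$.

When $u=ab$ with $\ell(u)=\ell(a)+\ell(b)$, we call $a$ a *prefix* and $b$ a *suffix* of $u$. The sets of prefixes and suffixes of $u$ are denoted by $\operatorname{Pre}(u)$ and $\operatorname{Suf}(u)$.

### 2.3. Hecke monoids

The Hecke monoid of $M$ is generated by idempotents $s_i$, $i\in I$, subject to the braid relations. Reduced words identify it with the set $W$, and its product $\star$ is determined by
$$
s_i\star w=\begin{cases}s_iw,&\ell(s_iw)>\ell(w),\\ w,&\text{otherwise},\end{cases}
\qquad
w\star s_i=\begin{cases}ws_i,&\ell(ws_i)>\ell(w),\\ w,&\text{otherwise}\end{cases}
\tag{2.1}
$$
(see [No] or [He, §§1.1–1.3]). Juxtaposition of elements of $W$ always means the group product. By (2.1), $a\star b=ab$ whenever $\ell(ab)=\ell(a)+\ell(b)$. By (C1), the submonoid generated by the $s_j$, $j\in J$, is $W_J$, and it is the Hecke monoid of that Coxeter group.

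**Lemma 2.2.** *Let $x,y\in W$. Then $y\in x\star W$ if and only if $x\in\operatorname{Pre}(y)$, and $y\in W\star x$ if and only if $x\in\operatorname{Suf}(y)$.*

*Proof.* If $x\in\operatorname{Pre}(y)$, then $y=x\star(x^{-1}y)$. Conversely, start with a reduced word for $x$ and $\star$-multiply on the right by generators, one at a time. By (2.1), each step either does nothing or appends a letter and leaves the word reduced. Hence $x$ is a prefix of the result. The second assertion is symmetric. ∎

### 2.4. Artin monoids and divisibility

The Artin monoid $B=\operatorname{Br}^+(M)$ of $M=(m_{ij})$ is generated by $T_i$, $i\in I$, subject to the braid relations alone. For $w\in W$, let $T_w\in B$ be the element spelled by any reduced word for $w$. Put $\Delta_J=T_{w_\circ^J}$ for $J\in\mathscr F(M)$. By (C2),
$$\Delta_J\,T_{w_{J;K}}=\Delta_K,\qquad J\subset K\in\mathscr F(M).\tag{2.2}$$

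Let $B_K$ be the submonoid generated by the $T_k$, $k\in K$. The two sides of a braid relation have the same length and involve the same letters. Hence word length is well defined on $B$, the submonoid $B_K$ is itself an Artin monoid, and $XY\in B_K$ implies $X,Y\in B_K$.

The *components* of $K$ are the connected components of the graph on $K$ in which $i$ and $j$ are joined when $m_{ij}>2$. The monoid $B_K$ is the direct product of the $B_C$ over the components $C$ of $K$. If $K\in\mathscr F(M)$, then $\Delta_K=\prod_C\Delta_C$.

Write $X\mid Y$ if $Y\in XB$. We use the following results of [BS, §§2, 4, 5].

- **(A1)** $B$ is cancellative.
- **(A2)** If $i\ne j$ and $T_j\mid T_iX$, then $m_{ij}<\infty$ and $(T_jT_iT_j\cdots)\mid X$, where the alternating product has $m_{ij}-1$ factors.
- **(A3)** One has $T_j\mid X$ for all $j\in J$ if and only if $J\in\mathscr F(M)$ and $\Delta_J\mid X$.
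- **(A4)** For $J\in\mathscr F(M)$, there is a permutation $\sigma_J$ of $J$ preserving the $m_{ij}$ such that $T_j\Delta_J=\Delta_JT_{\sigma_J(j)}$ for all $j\in J$.

By (A4), $\Delta_J$ is normal in $B_J$, and $\Delta_L\Delta_J=\Delta_J\Delta_{\sigma_J(L)}$ for $L\subset J$.

**Lemma 2.3.** *Let $i\neq j$ and $d\ge 0$, and suppose that $T_j\mid T_i^dX$. Then $T_j\mid T_i^eX$ for all $0\le e\le d$. If moreover $d\ge1$ and $m_{ij}>2$, then $T_jT_i\mid X$.*

*Proof.* By (A2), $T_j\mid T_iY$ implies $T_j\mid Y$. Iterating gives the first assertion. For the second, take $e=1$ and apply (A2) again. ∎

## 3. Light homomorphisms of Hecke monoids

When $W$ is finite, we abbreviate $w_\circ=w_\circ^I$ and $w_J=w_{J;I}$.

### 3.1. Normal elements of finite Hecke monoids

**Theorem 3.1.** *Let $W$ be finite. The normal elements of $(W,\star)$ are exactly the $w_J$, $J\subset I$. Moreover,*
$$w_J\star W=W\star w_J=W_Jw_\circ.\tag{3.1}$$

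*Proof.* Let $x,y\in W$, and write $x=uw_\circ$ and $y=vw_\circ$. By (C2), and since inversion preserves length,
$$
\ell(y)-\ell(x)=\ell(u)-\ell(v),\qquad \ell(x^{-1}y)=\ell(v^{-1}u),\qquad \ell(yx^{-1})=\ell(uv^{-1}).
$$
The first two equalities show that $x\in\operatorname{Pre}(y)$ if and only if $v\in\operatorname{Pre}(u)$. The first and third show that $x\in\operatorname{Suf}(y)$ if and only if $v\in\operatorname{Suf}(u)$. By Lemma 2.2,
$$x\star W=\operatorname{Pre}(u)\,w_\circ,\qquad W\star x=\operatorname{Suf}(u)\,w_\circ .$$
Thus $x$ is normal if and only if $\operatorname{Pre}(u)=\operatorname{Suf}(u)$.

If $u=w_\circ^J$, then both sets equal $W_J$ by (C1) and (C2). So $w_J$ is normal and (3.1) holds.

Conversely, suppose that $\operatorname{Pre}(u)=\operatorname{Suf}(u)$. Choose a reduced word $u=s_{i_1}\cdots s_{i_r}$ and put $J=\{i_1,\dots,i_r\}$. For each $t$, the element $s_{i_t}\cdots s_{i_r}$ is a suffix of $u$, hence also a prefix. So $u$ has a reduced word beginning with $s_{i_t}$. Therefore $\ell(s_ju)<\ell(u)$ for all $j\in J$, and (C3) gives $u=w_\circ^J$, that is, $x=w_J$. ∎

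### 3.2. Light homomorphisms preserve parabolic elements

Here $M$ and $M'$ are arbitrary Coxeter matrices.

**Theorem 3.2.** *Let $\phi:(W(M'),\star)\to (W(M),\star)$ be light, let $J'\subset K'\in\mathscr F(M')$, and put $K=[\phi](K')$. Then $K\in\mathscr F(M)$ and $\phi(w_{J';K'})=w_{J;K}$ for some $J\subset K$.*

*Proof.* Since $\phi$ is light, the monoid $\phi(W_{K'}(M'))$ is generated by the $s_k$, $k\in K$. So it equals $W_K(M)$, which is therefore finite.

By Theorem 3.1, $w_{J';K'}$ is normal in $(W_{K'}(M'),\star)$. By Lemma 2.1(a), its image is normal in $(W_K(M),\star)$. By Theorem 3.1 again, that image is $w_{J;K}$ for some $J\subset K$. ∎

**Remark 3.3.** Lightness was used only to see that $\phi(W_{K'}(M'))=W_K(M)$. The conclusion holds for every homomorphism and every pair $K'\in\mathscr F(M')$, $K\subset I$ with this property.

### 3.3. Products of parabolic elements and parabolic projections

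In this subsection $W$ is finite.

**Corollary 3.4** ([BK], [He]). *For $J,K\subset I$ there is a unique subset $J\star K$ of $I$ such that $w_J\star w_K=w_{J\star K}$. It satisfies $J\star K=K\star J\subset J\cap K$.*

*Proof.* By Theorem 3.1 and Lemma 2.1(b), $w_J\star w_K=w_L$ for some $L\subset I$. This $L$ is unique, being the set of letters in a reduced word for $w_Lw_\circ$. By (3.1), $w_L$ lies in both $W_Jw_\circ$ and $W_Kw_\circ$. Hence $w_\circ^L\in W_J\cap W_K$, and so $L\subset J\cap K$.

For commutativity we use the argument of [BK] (see also [He, Lemma 5]). The map $\tau(w)=w_\circ w^{-1}w_\circ$ preserves length and reverses group products. So it permutes the $s_i$ and, by (2.1), reverses $\star$-products. It also fixes $w_N$ for every $N\subset I$. Therefore
$$w_J\star w_K=\tau(w_J\star w_K)=\tau(w_K)\star\tau(w_J)=w_K\star w_J.\qquad ∎$$

**Corollary 3.5** ([BGL1, §4.6]). *For all $J,K\subset I$, we have $p_J(w_K)=w_{J\star K;J}$.*

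*Proof.* By (3.1), the coset $W_Jw_\circ$ is a left ideal of $(W,\star)$ containing $w_J$. If $y$ lies in this coset and $i\notin J$, then $s_iy$ does not, so $s_i\star y=y$ by (2.1). Writing any $w\in W$ as a $\star$-product of generators, we get $w\star w_J=p_J(w)\star w_J$.

For $v\in W_J$, (C2) gives $\ell(vw_J)=\ell(w_\circ)-\ell(vw_\circ^J)=\ell(v)+\ell(w_J)$. Hence
$$w\star w_J=p_J(w)\,w_J,\qquad w\in W.$$
Taking $w=w_K$ yields $p_J(w_K)=w_{J\star K}\,w_J^{-1}=w_\circ^{J\star K}w_\circ^J$. ∎

## 4. Light homomorphisms of Artin monoids

We recall the terminology of [BGL1]. Let $B=\operatorname{Br}^+(M)$ and $B'=\operatorname{Br}^+(M')$, with primes marking objects attached to $M'$. A homomorphism $\Phi:B'\to B$ is *light* if each $\Phi(T'_i)$ is a power, possibly trivial, of a generator. Let $[\Phi](K')$ be the set of all $k$ such that $\Phi(T'_i)$ is a positive power of $T_k$ for some $i\in K'$.

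For $K\in\mathscr F(M)$, let $\mathsf P(B_K)$ be the submonoid generated by the $T_{w_{L;C}}$, where $C$ is a component of $K$ and $L\subset C$. The homomorphism $\Phi$ is *parabolic* if the inclusion in the next theorem holds for every maximal $K'\in\mathscr F(M')$.

**Theorem 4.1.** *Let $\Phi:B'\to B$ be light, let $K'\in\mathscr F(M')$, and put $K=[\Phi](K')$. Then $K\in\mathscr F(M)$ and $\Phi(\mathsf P(B'_{K'}))\subset\mathsf P(B_K)$.*

The map $B'_{K'}\to B_K$ need not be surjective, so Lemma 2.1(a) does not apply. The following lemma replaces it. Its proof adapts, to powers of generators, the argument by which Brieskorn and Saito determine the center [BS, §7].

**Lemma 4.2.** *Let $K\in\mathscr F(M)$ and $X\in B_K$. Suppose that for each $k\in K$ there is $d_k\ge1$ with $X\mid T_k^{d_k}X$. Then $X=\prod_C\Delta_C^{b_C}$ for some $b_C\ge0$, where $C$ runs over the components of $K$.*

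*Proof.* We use induction on the length of $X$, the case $X=1$ being trivial. If $X\ne1$, then $D=\{j\in K:T_j\mid X\}$ is non-empty.

Let $j\in D$ and $i\in K$ with $m_{ij}>2$. Since $T_j\mid X\mid T_i^{d_i}X$, Lemma 2.3 gives $T_jT_i\mid X$. Hence $T_jT_i\mid T_j^{d_j}X$, and cancelling $T_j$ gives $T_i\mid T_j^{d_j-1}X$. By Lemma 2.3 again, $i\in D$.

Thus $D$ contains a component $C$ of $K$, and by (A3) we have $X=\Delta_CY$ with $Y\in B_K$. Extend $\sigma_C$ by the identity to a permutation $\sigma$ of $K$. Then $T_k\Delta_C=\Delta_CT_{\sigma(k)}$ for all $k\in K$. Cancelling $\Delta_C$ in $X\mid T_k^{d_k}X$ gives $Y\mid T_{\sigma(k)}^{d_k}Y$, so the induction hypothesis applies to $Y$. ∎

We also need a standard comparison of exponents.

**Lemma 4.3.** *Let $\emptyset\ne E\subset C\in\mathscr F(M)$ and $a,b\ge0$. If $\Delta_E^a\mid\Delta_C^b$, then $a\le b$.*

*Proof.* Choose $i\in E$ and write $\Delta_E=T_iY$ with $Y\in B_E$. Powers of $\Delta_E$ are normal in $B_E$, so for $n\geq1$ we have $\Delta_E^n=T_iY\Delta_E^{n-1}\in T_i\Delta_E^{n-1}B$. By induction, $T_i^a\mid\Delta_E^a$. It therefore suffices to prove that $T_i^a\mid\Delta_C^b$ with $i\in C$ forces $a\le b$.

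This is clear if $a=0$ or $b=0$. Otherwise, write $\Delta_C^b=T_i^aV$. By (A3) and Lemma 2.3, $T_j\mid T_iV$ for every $j\in C$. So $T_iV=\Delta_CZ$ for some $Z\in B$, and
$$\Delta_C^b=T_i^{a-1}\Delta_CZ=\Delta_CT_{\sigma_C(i)}^{a-1}Z .$$
Thus $T_{\sigma_C(i)}^{a-1}\mid\Delta_C^{b-1}$, and we conclude by induction on $b$. ∎

*Proof of Theorem 4.1.* We have $T_k\mid\Phi(\Delta'_{K'})$ for all $k\in K$, so $K\in\mathscr F(M)$ by (A3).

Let $C'$ be a component of $K'$, let $J'\subset C'$, and put $J=[\Phi](J')$. We must show that $U=\Phi(T'_{w_{J';C'}})\in B_K$ belongs to $\mathsf P(B_K)$.

By (A4), $\Delta'_{J'}\mid T'_i\Delta'_{J'}$ for all $i\in J'$. Since $C'$ is a component, we likewise have $\Delta'_{C'}\mid T'_i\Delta'_{C'}$ for all $i\in K'$. Applying $\Phi$ shows that $\Phi(\Delta'_{J'})\in B_J$ and $\Phi(\Delta'_{C'})\in B_K$ satisfy the hypothesis of Lemma 4.2 for $J$ and $K$, respectively. The image of the identity $\Delta'_{J'}T'_{w_{J';C'}}=\Delta'_{C'}$ therefore has the form
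$$\Big(\prod_E\Delta_E^{a_E}\Big)\,U=\prod_C\Delta_C^{b_C},$$
where $E$ runs over the components of $J$ and $C$ over those of $K$.

Write $U=\prod_CU_C$ with $U_C\in B_C$. Fix $C$, and abbreviate $b=b_C$ and $\sigma=\sigma_C$. Projecting to the direct factor $B_C$ gives
$$\Big(\prod_{E\subset C}\Delta_E^{a_E}\Big)\,U_C=\Delta_C^{b}.$$
The $\Delta_E$ commute, so Lemma 4.3 shows that $a_E\le b$ for each $E\subset C$. For $1\le r\le b$, let $L_r$ be the union of those $E\subset C$ with $a_E\ge r$. The last equality becomes
$$\Delta_{L_b}\cdots\Delta_{L_1}U_C=\Delta_C^b.\tag{4.1}$$

We finish with the rearrangement used for the individual homomorphisms in [BGL1, §4.5]. Put $V_r=T_{w_{\sigma^{r-1}(L_r);C}}\in\mathsf P(B_K)$. By (A4) and (2.2),
$$\Delta_{L_r}\Delta_C^{r-1}V_r=\Delta_C^{r-1}\Delta_{\sigma^{r-1}(L_r)}V_r=\Delta_C^r,\qquad 1\le r\le b.$$
By induction on $r$, it follows that $\Delta_{L_b}\cdots\Delta_{L_1}V_1\cdots V_b=\Delta_C^b$. Comparing with (4.1) and cancelling gives $U_C=V_1\cdots V_b\in\mathsf P(B_K)$. This holds for every $C$, so $U\in\mathsf P(B_K)$. ∎
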